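\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ot}{\otimes}
\newcommand{\D}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\wS}{\widetilde S}

\begin{document}

\begin{center}
{\bf CYCLIC MODULES, HOPF ALGEBRAS \\ AND RIGHT MULTIPLICATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
We give a short direct proof of the theorem of Connes and Moscovici
that a modular pair in involution makes the tensor powers of a Hopf
algebra into a cyclic module. The cyclic operator in degree $n$
permutes $n+1$ actions of the Hopf algebra, so its $(n+1)$-st power
commutes with right multiplications and has only to be evaluated on
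$1\ot\ldots\ot 1$.
\end{abstract}

\vspace{1cm}

\section{Introduction}

We give in this paper a short proof of the main theorem of \cite{CM},
which constructs the cyclic module of a Hopf algebra $\Hc$ with a
modular pair in involution. The difficulty of that theorem is the
relation $\tau_n^{n+1}=I$ for the cyclic operator on $\Hc^{\ot n}$.

Our argument uses the algebra structure of $\Hc^{\ot n}$. Besides the
$n$ actions of $\Hc$ by right multiplication on the separate factors
there is one more, given by the twisted antipode, and $\tau_n$
permutes these $n+1$ actions cyclically. Hence $\tau_n^{n+1}$ is an
endomorphism of $\Hc^{\ot n}$ as a right module over itself. It
visibly fixes the unit, so it is the identity.

The earlier proofs known to us are of two kinds. Those of \cite{CM2}
and \cite{CM} calculate the successive powers of $\tau_n$ on a general
tensor. The others obtain $\Hc^{\ot n}$ as a quotient of
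$\Hc^{\ot n+1}$, on which the cyclic operator is a twisted rotation.
This method is due to Crainic \cite{Cr}; it was developed in \cite{KR}
and \cite{HKRS}, and put in categorical form in \cite{HKS}. The
shortest version we know is that of \cite{HKRS}, which also allows
general coefficients. To reach the theorem of \cite{CM} by that route,
one sets up the auxiliary paracyclic module, converts the involution
condition into the anti-Yetter--Drinfeld condition, proves that the
rotation descends to the quotient, and identifies the quotient and its
operators with the given ones. None of these steps occurs below, and
$\tau_n$ is never iterated on a general tensor.

The work closest to ours is that of Menichi \cite[\S 5]{M}. When the
group-like element is $1$, the intertwining relations (\ref{rot}) below
are instances of the cyclic operad axioms verified there. That paper
takes the relation $\tau_n^{n+1}=I$ from Connes and Moscovici. Our
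observation, which we have not met in the literature, is that it
follows from the intertwining relations. The one identity about the
antipode needed for them, Proposition~\ref{cancel}, is a one-line
computation, forms of which occur in \cite[\S 3]{Cr} and
\cite[\S 5]{M}. It also settles the only nontrivial face relation.

\section{Actions of a Hopf algebra on its tensor powers}

Let $\Hc$ be a Hopf algebra over $K=\mathbb C$, or over any commutative
ring $K$, with coproduct $\D h=\sum h_{(1)}\ot h_{(2)}$, counit $\ve$
and antipode $S$. Beyond the axioms we use only the standard facts
\cite{S}
\[
S(hk)=S(k)S(h),\qquad S(1)=1,\qquad
\D S(h)=\sum S(h_{(2)})\ot S(h_{(1)}).
\]
Let $(\delta,\sigma)$ be a {\it modular pair}: $\delta:\Hc\to K$ is a
character, $\sigma\in\Hc$ is group-like, and $\delta(\sigma)=1$. The
{\it twisted antipode} is
\[
\wS(h)=\sum\delta(h_{(1)})\,S(h_{(2)}).
\]
Since $\D$ and $\delta$ are algebra maps and $S(\sigma)=\sigma^{-1}$,
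\begin{equation}\label{anti}
\wS(hk)=\wS(k)\wS(h),\qquad \wS(1)=1,\qquad
\wS(\sigma^{\pm1})=\sigma^{\mp1}.
\end{equation}
It follows that $(\sigma^{-1}\wS)^2(h)=\sigma^{-1}\wS^2(h)\,\sigma$.
The pair is {\it in involution} if $(\sigma^{-1}\wS)^2=I$, that is, if
\begin{equation}\label{inv}
\wS^2(h)\,\sigma=\sigma h\qquad\forall\,h\in\Hc .
\end{equation}

Tensor products of left $\Hc$-modules carry the diagonal action
$h\cdot(v\ot w)=\sum h_{(1)}\cdot v\ot h_{(2)}\cdot w$. We let $\Hc$
act on itself by left multiplication and on $\Hc^{\ot0}=K$ through
$\ve$. Thus $h\cdot x=(\D^{n-1}h)\,x$ for $x\in\Hc^{\ot n}$, $n\ge1$.
As $\D$ and $\ve$ are multiplicative, applying either of them to one
factor of $\Hc^{\ot n}$ is an $\Hc$-linear operation.

\begin{definition}
For $h\in\Hc$ and $n\ge1$, the operators $R_0(h),\ldots,R_n(h)$ on
$\Hc^{\ot n}$ are
\begin{align*}
R_0(h)\,x&=\wS(h)\cdot x,\\
R_i(h)(h^1\ot\ldots\ot h^n)&=h^1\ot\ldots\ot h^ih\ot\ldots\ot h^n,
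\qquad 1\le i\le n .
\end{align*}
\end{definition}

\begin{proposition}\label{cancel}
If $V$, $W$ are left $\Hc$-modules, $v\in V$, $w\in W$ and $h\in\Hc$,
then
\begin{equation}\label{key}
\sum\wS(h_{(1)})\cdot\big(h_{(2)}\cdot v\ot w\big)=v\ot\wS(h)\cdot w .
\end{equation}
\end{proposition}

\noindent{\it Proof.} The left side is
$\sum\delta(h_{(1)})\,S(h_{(3)})h_{(4)}\cdot v\ot S(h_{(2)})\cdot w$,
and the antipode axiom cancels $S(h_{(3)})h_{(4)}$. $\blacksquare$

\section{The cyclic structure}

We now recall the operators of \cite{CM}, including degree $0$. The
faces $d_i:\Hc^{\ot n-1}\to\Hc^{\ot n}$, for $n\ge1$, and the
degeneracies $s_i:\Hc^{\ot n+1}\to\Hc^{\ot n}$, for $n\ge0$, are
\begin{equation}\label{simp}
\begin{aligned}
&d_0x=1\ot x,\qquad d_nx=x\ot\sigma,\\
&d_i=\D\ \text{ applied to the $i$-th factor},&&1\le i\le n-1,\\
&s_i=\ve\ \text{ applied to the $(i+1)$-st factor},&&0\le i\le n .
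\end{aligned}
\end{equation}
The cyclic operators $\tau_n:\Hc^{\ot n}\to\Hc^{\ot n}$ are $\tau_0=I$
and
\begin{equation}\label{tau}
\tau_n(a\ot w)=\wS(a)\cdot(w\ot\sigma),\qquad
a\in\Hc,\quad w\in\Hc^{\ot n-1}.
\end{equation}
By the standard presentation of the cyclic category $\Lambda$
\cite[\S 6.1]{L}, such operators define a $\Lambda$-module exactly
when the $d_i$ and $s_i$ satisfy the cosimplicial identities and
\begin{align}
&\tau_n^{n+1}=I,\label{per}\\
&\tau_nd_0=d_n,\qquad\qquad\ \,
\tau_nd_i=d_{i-1}\tau_{n-1}\quad(1\le i\le n),\label{face}\\
&\tau_ns_0=s_n\tau_{n+1}^2,\qquad
\tau_ns_i=s_{i-1}\tau_{n+1}\quad(1\le i\le n).\label{deg}
\end{align}

\begin{theorem}[Connes--Moscovici]\label{main}
If the modular pair $(\delta,\sigma)$ is in involution, the operators
{\rm(\ref{simp})} and {\rm(\ref{tau})} make $\{\Hc^{\ot n}\}_{n\ge0}$
a $\Lambda$-module.
\end{theorem}

\noindent{\it Proof.} Identify $x$ with $1\ot x\ot\sigma$ and number
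the factors of the latter from $0$. Since $1$ and $\sigma$ are
group-like, every $d_i$ is then $\D$ in position $i$, and every $s_i$
is $\ve$ in position $i+1$. Each cosimplicial identity therefore
expresses coassociativity, the counit axiom, or the commutation of
operations on different factors.

\smallskip
We turn to (\ref{per}), for $n\ge1$. The claim is that, with indices
taken modulo $n+1$,
\begin{equation}\label{rot}
\tau_n\,R_i(h)=R_{i-1}(h)\,\tau_n\qquad\forall\,h\in\Hc .
\end{equation}
For $2\le i\le n$ this holds because $\tau_n$ moves the $i$-th factor
to position $i-1$ and multiplies it on the left only. For $i=1$ it is
the identity $\wS(ah)=\wS(h)\wS(a)$. For $i=0$, put $k=\wS(h)$. Then
(\ref{anti}), (\ref{key}) and (\ref{inv}) give in turn
\begin{align*}
\tau_n\big(k\cdot(a\ot w)\big)
&=\wS(a)\cdot\sum\wS(k_{(1)})\cdot\big(k_{(2)}\cdot w\ot\sigma\big)\\
&=\wS(a)\cdot\big(w\ot\wS(k)\,\sigma\big)\\
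&=\wS(a)\cdot(w\ot\sigma h)\;=\;R_n(h)\,\tau_n(a\ot w).
\end{align*}

By (\ref{rot}), $\tau_n^{n+1}$ commutes with every $R_i(h)$. Since
\[
h^1\ot\ldots\ot h^n=R_1(h^1)\cdots R_n(h^n)\,e,\qquad
e=1\ot\ldots\ot1,
\]
it suffices to see that $\tau_n^{n+1}$ fixes $e$. Now
$\tau_n(1\ot w)=w\ot\sigma$, so
\begin{equation}\label{unit}
\tau_n^n\,e=\sigma\ot\ldots\ot\sigma,\qquad
\tau_n^{n+1}e=\sigma^{-1}\cdot(\sigma\ot\ldots\ot\sigma)=e .
\end{equation}
This proves (\ref{per}).

\smallskip
Next come the faces. The relation $\tau_nd_0=d_n$ is the formula
$\tau_n(1\ot w)=w\ot\sigma$ just used. For $i=n=1$, (\ref{face}) reads
$\tau_1\sigma=1$, which is part of (\ref{unit}). For $i=1<n$ we apply
(\ref{key}) with $V=\Hc$ and $v=1$:
\[
\tau_nd_1(a\ot w)=\sum\wS(a_{(1)})\cdot(a_{(2)}\ot w\ot\sigma)
=1\ot\wS(a)\cdot(w\ot\sigma)=d_0\tau_{n-1}(a\ot w).
\]
For $2\le i\le n$ one has $d_i(a\ot w)=a\ot d_{i-1}w$ and
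$(d_{i-1}w)\ot\sigma=d_{i-1}(w\ot\sigma)$, the case $i=n$ using
$\D\sigma=\sigma\ot\sigma$. On $\Hc^{\ot n-1}$ the map $d_{i-1}$
applies $\D$ to one factor, so it is $\Hc$-linear, and
\[
\tau_nd_i(a\ot w)=\wS(a)\cdot d_{i-1}(w\ot\sigma)
=d_{i-1}\tau_{n-1}(a\ot w).
\]

\smallskip
The degeneracies are $\Hc$-linear as well, so for $1\le i\le n$
\[
\tau_ns_i(a\ot w)=\wS(a)\cdot\big((s_{i-1}w)\ot\sigma\big)
=\wS(a)\cdot s_{i-1}(w\ot\sigma)=s_{i-1}\tau_{n+1}(a\ot w).
\]
The remaining relation is, as usual, a formal consequence of the
others. The $n$ relations just proved give
$s_0\tau_{n+1}^n=\tau_n^ns_n$, and then by (\ref{per})
\[
\tau_ns_0=\tau_ns_0\tau_{n+1}^{n+2}=\tau_n^{n+1}s_n\tau_{n+1}^2
=s_n\tau_{n+1}^2 .\qquad\blacksquare
\]

This is the $\Lambda$-module $\Hc^\natural_{(\delta,\sigma)}$ from
which $HC^*_{(\delta,\sigma)}(\Hc)$ is defined in \cite{CM}.

\section{Examples}

The involution condition entered the proof once, in the case $i=0$ of
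(\ref{rot}). The argument therefore also shows what happens without
it, and recovers the known converse of the theorem (cf.\ \cite{Cr} for
$\sigma=1$, and \cite[Theorem 11]{CM3}).

\begin{proposition}
Let $(\delta,\sigma)$ be any modular pair, and put
$\theta=(\sigma^{-1}\wS)^2$. Then $\tau_n^{n+1}=\theta^{\ot n}$ for all
$n\ge1$. In particular, the operators {\rm(\ref{simp})} and
{\rm(\ref{tau})} define a $\Lambda$-module only if the pair is in
involution.
\end{proposition}

\noindent{\it Proof.} In place of (\ref{inv}) one has
$\wS^2(h)\sigma=\sigma\theta(h)$, so the case $i=0$ of (\ref{rot})
becomes $\tau_nR_0(h)=R_n(\theta(h))\tau_n$. The other cases and
(\ref{unit}) are unchanged. In $n+1$ steps each index passes from $0$
to $n$ exactly once, whence
$\tau_n^{n+1}R_i(h)=R_i(\theta(h))\tau_n^{n+1}$. Applying
$\tau_n^{n+1}$ to $R_1(h^1)\cdots R_n(h^n)\,e$ gives the formula. For
$n=1$ it says $\tau_1^2=\theta$, which gives the last assertion.
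$\blacksquare$

\smallskip
For instance, let $\Hc$ be the algebra of a group $G$, with
$\delta=\ve$ and $\sigma\in G$. Then
\[
\tau_n(g_1\ot\ldots\ot g_n)
=g_1^{-1}g_2\ot\ldots\ot g_1^{-1}g_n\ot g_1^{-1}\sigma,
\]
and $R_0(g)$ translates all the factors on the left by $g^{-1}$. Here
$\theta(g)=\sigma^{-1}g\sigma$, so one obtains a $\Lambda$-module
precisely when $\sigma$ is central.

\smallskip
Finally, the characteristic map of \cite{CM} explains why there are
$n+1$ actions. Let $\Hc$ act on an algebra $A$, and let $\varphi$ be a
$\delta$-invariant $\sigma$-trace, so that in particular
$\varphi(h(a)b)=\varphi(a\,\wS(h)(b))$. To $x=h^1\ot\ldots\ot h^n$
corresponds the cochain
\[
\gamma(x)(a^0,\ldots,a^n)
=\varphi\big(a^0\,h^1(a^1)\cdots h^n(a^n)\big).
\]
For each $0\le i\le n$, substituting $h(a^i)$ for $a^i$ turns
$\gamma(x)$ into $\gamma(R_i(h)x)$. Thus there is one action for each
argument of the cochain, and (\ref{rot}) corresponds to the rotation
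of these arguments.

\end{document}
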